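\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\def\R{{\mathbb R}}
\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\1{{\bf 1}}
\def\sG{{\mathcal G}}
\DeclareMathOperator{\Ent}{Ent}

\begin{document}

\title[The exact exponent of tail probabilities]{The exact exponent of tail probabilities of arbitrary subordinators, L\'evy processes and random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we find the exact exponent of $\P(S_r>t)$ for every subordinator and all $r,t>0$. We prove that $|\log \P(S_r>t)+I|\le C(1+\sqrt I)$, where $C$ is an absolute constant and $I$ is obtained from Cram\'er's rate function by inserting one integer part. The order of the error is optimal for this formula. The same estimate holds for every real L\'evy process and every real random walk, with no condition on moments or on the regularity of tails. As applications, we obtain the exact decay rate of fundamental solutions of general time fractional equations, a Varadhan type formula for subordinate Brownian motions, and a law of the iterated logarithm, with constant one, for every non-degenerate distribution.
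\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

Diffusion in a medium with traps is often described by an equation $\partial^w_tu=\mathcal Lu$, where $\mathcal L$ generates a Markov semigroup and
\[
\partial^w_tu(t):=\frac{d}{dt}\int_0^tw(t-s)(u(s)-u(0))\,ds .
\]
The kernel $w$ is the tail of the L\'evy measure of a subordinator $S$. Chen \cite{Ch} solved this equation by running the semigroup up to the time $E_t:=\inf\{r>0:S_r>t\}$. If the semigroup has a density $q$, the fundamental solution is therefore
\begin{equation}\label{e:p}
p(t,x,y):=\E\big[q(E_t,x,y)\big],\qquad\text{where}\quad \P(E_t<r)=\P(S_r>t).
\end{equation}
Thus $p$ is governed by the tail probabilities of $S$. So are the heat kernels of subordinate processes.

Jain and Pruitt \cite{JP} estimated the lower tail for every subordinator. The upper tail is harder, because a large value can come from one jump, from several jumps, or from many small jumps acting together. It was estimated under scaling conditions in \cite{Mi,CKKW}. Cho and Kim \cite{CK} then treated polynomial, (sub)exponential and truncated kernels. Each of the three classes has its own answer and its own proof, and in the last two the exponents in the upper and lower bounds do not match in general.

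This is an instance of the large deviation problem for sums of i.i.d.\ random variables. Cram\'er's theory solves it for light tails. For heavy tails there is a second theory, based on a single big jump; see \cite{Na,DDS}, and \cite{BKLP,BBY} for the transition between the two. These results concern a fixed distribution with a regular tail. For arbitrary distributions, the closest earlier result that we know is due to Hahn and Klass \cite{HK1}. They constructed an explicit quantity $F$ such that the tail probability lies between $cF^2$ and $2F$, and they showed that both ends can occur. This determines the exponent up to a factor $2$. They studied compound Poisson laws in \cite{HK2}. For summands that need not be identically distributed, the estimates in \cite{HM,KN} lose constant factors in the level or in the exponent.

In this paper, we give one formula for the exponent that is valid for all distributions, all times and all levels. Its relative error tends to zero with the probability, uniformly over all these parameters. The formula uses the fact that the number of jumps above any given size is an integer. This constraint is absent from Cram\'er's variational problem, and it turns out to be the only thing missing there.

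\subsection{Settings}

Let $\nu$ be a measure on $(0,\infty)$ with $\int(1\wedge s)\nu(ds)<\infty$, and let $S$ be the driftless subordinator with L\'evy measure $\nu$. A drift would only shift the level $t$. We set
\[
w(s):=\nu(s,\infty),\qquad \phi(\lambda):=\int(1-e^{-\lambda s})\nu(ds),\qquad g_r(u):=\sup\{s>0:rw(s)\ge u\},
\]
with $\sup\emptyset:=0$. The function $g_r$ is non-increasing and left-continuous on $(0,\infty)$, and it maps Lebesgue measure on $\{g_r>0\}$ to $r\nu$. Following \cite{CK}, we say that {\bf (Ker.)} holds if $\nu$ is infinite. We assume this only where it is stated.

\begin{defn}\label{d:rate}
For $r>0$ and a measure $\mu=\varphi\cdot r\nu$ with $\varphi\ge0$, let
\[
\Ent(\mu\,|\,r\nu):=r\int(\varphi\log\varphi-\varphi+1)\,d\nu,\qquad
m(\mu):=\int_0^\infty\big\lfloor\mu(s,\infty)\big\rfloor\,ds .
\]
The upper and lower rate functions of $S$ are
\[
I^+(r,t):=\inf\{\Ent(\mu\,|\,r\nu):m(\mu)>t\},\qquad I^-(r,t):=\inf\{\Ent(\mu\,|\,r\nu):m(\mu)<t\}.
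\]
\end{defn}

Without the integer part, $m(\mu)$ would be the mean $\int s\,\mu(ds)$, and we would get Cram\'er's rate function in its entropy form.

Let $h(u):=u-1-\log u\ge0$. We denote by $\sG$ the set of sequences $0=\gamma_0<\gamma_1<\gamma_2<\cdots$ such that
\[
J(\gamma):=\sum_{k\ge1}h(\gamma_k-\gamma_{k-1})<\infty .
\]
The gaps of such a sequence tend to $1$. We will see in Lemma \ref{l:equiv} that
\begin{equation}\label{e:gapform}
I^+(r,t)=\inf\Big\{J(\gamma):\gamma\in\sG,\ \sum_{k\ge1}g_r(\gamma_k)>t\Big\}.
\end{equation}
Here $g_r(\gamma_k)$ plays the role of the $k$-th largest jump.

\medskip

{\bf Notations}: We use $\inf\emptyset:=\infty$ and $-\log0:=\infty$. For $a,b\in[0,\infty]$, we write
\[
a\approx b\qquad\text{if}\qquad \sqrt a\le\sqrt b+C\quad\text{and}\quad\sqrt b\le\sqrt a+C .
\]
Equivalently, either both are infinite or $|a-b|\le C'(1+\sqrt b)$. {\it The constant $C$ is absolute unless we say otherwise.} We write $a\asymp b$ if $a/b$ is bounded above and below by positive constants. The constant $c$ may change from line to line.

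\subsection{Results for subordinators}

\begin{thm}\label{t:sub}
For every L\'evy measure $\nu$ as above and all $r,t>0$,
\[
-\log\P(S_r>t)\approx I^+(r,t)\qquad\text{and}\qquad-\log\P(S_r<t)\approx I^-(r,t).
\]
\end{thm}

\begin{remark}
The error of order $\sqrt{I^+}$ does occur; see Example \ref{x:opt}. The theorem determines the exponent and not the prefactor, so for polynomial kernels the estimate $\P(S_r\ge t)\asymp rw(t)$ of \cite{CK} is finer in its range. The statement about the lower tail is close to the results of \cite{JP}.
\end{remark}

To first order, the variational problem splits into an exponential tilt of the small jumps and a choice of finitely many big jumps. As in \cite{HK1}, the dividing size $g_r(1)$ does not depend on $t$. For $x,y\in\R$, define
\begin{align*}
\Lambda_r^*(y)&:=\sup_{\theta\ge0}\Big\{\theta y-\int_1^\infty(e^{\theta g_r(u)}-1)\,du\Big\},\\
\rho_r(x)&:=\inf\Big\{\sum_{j=1}^k\log\frac k{u_j}:\ k\ge0,\ u_1,\dots,u_k\in(0,1],\ \sum_{j=1}^kg_r(u_j)\ge x\Big\}.
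\end{align*}

\begin{cor}\label{c:two}
Assume {\bf (Ker.)} and let $R(r,t):=\inf_{y\in\R}\{\Lambda^*_r(y)+\rho_r(t-y)\}$. For every $\delta\in(0,1)$, there is a constant $c_\delta$, depending only on $\delta$, such that
\[
(1-\delta)R(r,t)-c_\delta\le-\log\P(S_r>t)\le(1+\delta)R(r,t)+c_\delta\qquad\text{for all }r,t>0 .
\]
\end{cor}

Next, we give the large time decay of \eqref{e:p} for every kernel.

\begin{thm}\label{t:tf}
Assume {\bf (Ker.)}. Let $A\ge1$, and let $f$ be a continuous non-decreasing function with $f(0)=0$, $f(\infty)=\infty$ and $f(r+1)\le f(r)+A$ for $r\ge0$. Suppose that $x,y$ satisfy
\[
q(r,x,y)\le Ae^{-f(r)}\ \text{ for }r>0,\qquad q(r,x,y)\ge A^{-1}e^{-f(r)}\ \text{ for }r\ge1 .
\]
Set $\mathcal R(t):=\inf_{r>0}\{f(r)+I^+(r,t)\}$. There is a constant $c$, depending only on $A$, such that
\[
|\log p(t,x,y)+\mathcal R(t)|\le c\big(1+\sqrt{\mathcal R(t)}\big)\qquad\text{whenever }\ \P(S_1\le t)\ge1/2 .
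\]
\end{thm}

For $x\ne y$, the Dirichlet heat kernels on bounded sets considered in \cite{CK} satisfy this assumption with $f(r)=\lambda r$.

Let $p^S_r(x):=\E[(4\pi S_r)^{-d/2}\exp(-|x|^2/(4S_r))]$ be the heat kernel of the subordinate Brownian motion in $\R^d$. It was estimated in \cite{Mi} under scaling conditions, with different constants in the upper and lower exponents.

\begin{thm}\label{t:sbm}
Assume {\bf (Ker.)}. Let $x\ne0$ and $r>0$ satisfy $r\phi(|x|^{-2})\le1$. Denote by $\widetilde I^+$ the upper rate function of the L\'evy measure $\widetilde\nu(ds):=(1\wedge(|x|^2/s))^{d/2}\nu(ds)$. Then, with $c$ depending only on $d$,
\[
\big|\log\big(|x|^dp^S_r(x)\big)+\mathcal V\big|\le c\big(1+\sqrt{\mathcal V}\big),\qquad\text{where}\quad \mathcal V:=\inf_{s>0}\Big\{\frac{|x|^2}{4s}+\widetilde I^+(r,s)\Big\}.
\]
\end{thm}

\subsection{General results}

Theorem \ref{t:sub} is a limiting case of a theorem on random walks. Every probability measure on $\R$ is the law of $g(U)$, where $g:(0,1)\to\R$ is monotone and $U$ is uniform. Let $U_1,U_2,\dots$ be independent copies of $U$, and let $X_n:=g(U_1)+\dots+g(U_n)$. For $0=u_0<u_1<\dots<u_n<u_{n+1}=1$, set
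\[
J_n(u):=-\sum_{k=1}^{n+1}\log\big((n+1)(u_k-u_{k-1})\big)=\sum_{k=1}^{n+1}h\big((n+1)(u_k-u_{k-1})\big).
\]
This functional is known in statistics from maximum spacing estimation \cite{CA,Ra}. Define
\[
I_n(t):=\inf\big\{J_n(u):g(u_1)+\dots+g(u_n)>t\big\}.
\]

\begin{thm}\label{t:rw}
For every monotone $g:(0,1)\to\R$, every $n\ge1$ and every $t\in\R$,
\[
-\log\P(X_n>t)\approx I_n(t).
\]
\end{thm}

Now let $X$ be any real L\'evy process. With $\chi(x):=(-1)\vee(x\wedge1)$, we write
\[
\frac1r\log\E e^{i\xi X_r}=ib\xi-\frac{\sigma^2\xi^2}2+\int_{\R}\big(e^{i\xi x}-1-i\xi\chi(x)\big)\nu(dx).
\]
Define $g_r^+$ and $g_r^-$ in the same way as $g_r$, from the tails $\nu(s,\infty)$ and $\nu(-\infty,-s)$. For a non-increasing $g:(0,\infty)\to[0,\infty)$ with $\int_1^\infty g^2<\infty$, let
\[
\Sigma^M_g(\gamma):=\sum_{k\ge1:\,\gamma_k\le M}g(\gamma_k)-\int_0^M(g\wedge1)\,du,\qquad\Sigma_g(\gamma):=\lim_{M\to\infty}\Sigma_g^M(\gamma).
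\]
By Lemma \ref{l:conv}, the limit exists for every $\gamma\in\sG$. Set
\[
I(r,t):=\inf\Big\{\frac{z^2}2+J(\gamma)+J(\gamma'):\ rb+\sigma\sqrt r\,z+\Sigma_{g_r^+}(\gamma)-\Sigma_{g_r^-}(\gamma')>t\Big\},
\]
where $z$ ranges over $\R$ and $\gamma,\gamma'$ range over $\sG$.

\begin{thm}\label{t:levy}
For every real L\'evy process, every $r>0$ and every $t\in\R$,
\[
-\log\P(X_r>t)\approx I(r,t).
\]
\end{thm}

The general laws of the iterated logarithm in \cite{Kl,Pr} normalize $X_n$ linearly, and so they need conditions on the tails. If the position is measured by the rate function, no such condition is needed.

\begin{thm}\label{t:lil}
(i) For every random walk with a non-degenerate step distribution,
\[
\limsup_{n\to\infty}\frac{I_n(X_n)}{\log\log n}=1\qquad\text{a.s.}
\]
(ii) For a real L\'evy process, $\limsup I(r,X_r)/\log|\log r|=1$ a.s. This holds as $r\to\infty$ if $X_1$ is non-degenerate, and as $r\to0$ if $\sigma\neq0$ or $\nu$ is infinite.
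\end{thm}

For Gaussian steps, (i) is the classical law. For symmetric stable steps of index less than $2$, it is the one-sided form of Chover's law \cite{Co}. For $X=-S$, (ii) is a lower envelope theorem of the type proved in \cite{FP,JP}.

\section{Estimates for Random Walks}

In this section, we prove Theorem \ref{t:rw}. Since $J_n$ is invariant under the reflection of $(0,1)$, we may assume that $g$ is non-increasing. We fix $g$, $n$ and $t$, and write $L:=-\log\P(X_n>t)$. All constants in this section are absolute.

\subsection{Upper bounds for the tail probability}

We denote relative entropy by $D(Q\|P)$. The following observation goes back to Csisz\'ar \cite{Cs}.

\begin{lemma}\label{l:ent}
Let $\xi_1,\dots,\xi_m$ be i.i.d.\ with law $P$. Let $A$ be an event of positive probability, given which all the $\xi_i$ have the same law $Q$. Then $mD(Q\|P)\le-\log\P(A)$.
\end{lemma}

\begin{proof}
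The joint conditional law has density at most $1/\P(A)$ with respect to $P^{\otimes m}$. Its relative entropy with respect to this product measure is at least the sum of the relative entropies of its marginals.
\end{proof}

We will condition on about $\sqrt L$ of the largest summands and apply this lemma to the others. Replacing the others by quantiles requires one extra point. We make room for it by smoothing the gaps among the first points.

\begin{prop}\label{p:upper}
If $L<\infty$, then $I_n(t)\le L+c(1+\sqrt L)$.
\end{prop}

\begin{proof}
Let $N:=\lceil\sqrt L\,\rceil+2$, $K:=n\wedge N$ and $m:=n-K$. Let $V=(V_1<\dots<V_K)$ consist of the $K$ smallest of $U_1,\dots,U_n$. Given $V=v$, the other $m$ points, taken in random order, are independent and uniform on $(v_K,1)$. Write $e^{-L(v)}$ for the resulting conditional probability of $\{X_n>t\}$. Then $L(v)\ge0$ and $\E e^{-L(V)}=e^{-L}$.

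\smallskip
\noindent{\it Step 1. Choice of $v$.}
Set $v_0=z_0:=0$ and $z_k:=\frac12\big(z_{k-1}+n(v_k-v_{k-1})\big)$. By induction,
\begin{equation}\label{e:z}
z_k>z_{k-1}/2\qquad\text{and}\qquad(z_1+\dots+z_k)+z_k=nv_k\qquad\text{for }1\le k\le K .
\end{equation}
Define
\[
W(v):=\Big(\frac{n(1-v_K)}m\Big)^m,\qquad H(v):=-\sum_{k=1}^K\log z_k-\log W(v),
\]
with $W:=1$ if $m=0$. In all cases, $W\le e^{K-nv_K}\le e^{K-z_K}$. Since $j!/j^j$ is non-increasing in $j\ge0$, the density of $V$ satisfies
\[
\frac{n!}{m!}(1-v_K)^m=n^K\,\frac{n!}{n^n}\,\frac{m^m}{m!}\,W(v)\le n^KW(v).
\]
The map $v\mapsto z$ is triangular, with Jacobian $(n/2)^K$. By \eqref{e:z}, the variables $y_k:=2^kz_k$ are increasing in $k$. Moreover, $z_k^{1/N-1}dz_k\le y_k^{1/N-1}dy_k$. Hence
\begin{align*}
\E e^{(1-1/N)H(V)}
&\le e\,2^K\int_{0<y_1<\dots<y_K}e^{-y_K/(2^KN)}\prod_{k=1}^Ky_k^{1/N-1}\,dy\\
&=e\,2^K\frac{N^{K-1}}{(K-1)!}\int_0^\infty y^{K/N-1}e^{-y/(2^KN)}\,dy\\
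&=e\,2^K\frac{N^K}{K!}(2^KN)^{K/N}\,\Gamma(1+K/N)\ \le\ eN(4e)^N\ \le\ e^{4N}.
\end{align*}
The right side equals $\E e^{4N+L-L(V)}$. So there is a point $v$ with $(1-1/N)H(v)+L(v)\le L+4N$, and we fix it. Since $L(v)\ge0$, $N\ge2$ and $L\le N^2$, we get
\begin{equation}\label{e:v}
H(v)+L(v)\le(1+2/N)(L+4N)\le L+10N .
\end{equation}
Put $u_k:=(z_1+\dots+z_k)/n$ for $1\le k\le K$. Then $u_k<v_k$ by \eqref{e:z}, and so $g(u_k)\ge g(v_k)$.

\smallskip
\noindent{\it Step 2. The case $m=0$.}
Here $L(v)<\infty$ means that $\sum g(v_k)>t$. Thus $u$ is admissible for $I_n(t)$. The recursion gives $z_n\ge2^{-n}nv_n$, so the last gap satisfies $n(1-u_n)=n(1-v_n)+z_n\ge2^{-n}$. Therefore $J_n(u)\le H(v)+n\le L+11N$.

\smallskip
\noindent{\it Step 3. The case $m\ge1$.}
Now $K=N$. Condition the $m$ uniform points of $(v_K,1)$ on $\{X_n>t\}$, and let $f$ be the Lebesgue density of one of them. On this event, their values under $g$ are bounded above by $g(v_K)$ and their sum is bounded below. So each value is bounded. Taking expectations and using Lemma \ref{l:ent}, we obtain
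\[
\sum_{k=1}^Kg(v_k)+m\int_{v_K}^1gf>t,\qquad m\int_{v_K}^1f\log\big((1-v_K)f\big)\le L(v).
\]
Choose $v_K=u_{K+1}<\dots<u_n<u_{n+1}=1$ so that $f$ has integral $1/m$ over each interval $(u_k,u_{k+1})$, $K<k\le n$. We have $g\le g(u_k)$ on this interval, and hence $\sum_{k=1}^ng(u_k)>t$. By Jensen's inequality,
\[
m\int_{u_k}^{u_{k+1}}f\log f\ge-\log\big(m(u_{k+1}-u_k)\big).
\]
Summing over $K<k\le n$ gives
\[
-\sum_{k=K+1}^n\log\big(n(u_{k+1}-u_k)\big)\le L(v)-\log W(v).
\]
By \eqref{e:z}, the first $K+1$ gaps of $u$, multiplied by $n$, are $z_1,\dots,z_K,z_K$. It follows that $J_n(u)\le H(v)+L(v)-\log z_K$. Finally, $z_K\ge2^{-K}z_k$ for every $k\le K$. Averaging the logarithms and using \eqref{e:v}, we see that
\[
-\log z_K\le K\log2+\frac{H(v)+\log W(v)}K\le N+\frac{L+11N}N\le2N+11 .
\]
Thus $J_n(u)\le L+12N+11$.
\end{proof}

\subsection{Lower bounds for the tail probability}

Fix $0=u_0<u_1<\dots<u_{n+1}=1$, and write
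\[
d_k:=u_k-u_{k-1},\qquad\ell_k:=-\log\big((n+1)d_k\big).
\]
For a non-empty set $B\subset\{1,\dots,n\}$, let $\bar\ell_B$ be the average of $\ell_k$ over $B$, and set
\[
\sigma_B^2:=\sum_{k\in B}(\ell_k-\bar\ell_B)^2,\qquad A_B:=\bigcup_{k\in B}(u_{k-1},u_k].
\]

\begin{lemma}\label{l:block}
Let $b:=|B|$. The set of $y\in(A_B)^b$ with $\sum_{i=1}^bg(y_i)\ge\sum_{k\in B}g(u_k)$ has Lebesgue measure at least $\frac1{32}\,b^b\,e^{-6\sigma_B}\prod_{k\in B}d_k$.
\end{lemma}

\begin{proof}
Let $\kappa_1,\dots,\kappa_b$ be independent and uniform on $B$, and define
\[
Y:=\sum_{i=1}^bg(u_{\kappa_i})-\sum_{k\in B}g(u_k),\qquad Z:=\sum_{i=1}^b\ell_{\kappa_i}-\sum_{k\in B}\ell_k .
\]
Our set contains the box $\prod_i(u_{\kappa_i-1},u_{\kappa_i}]$ whenever $Y\ge0$. Its measure is therefore at least $b^b\,\E[e^{-Z};Y\ge0]\prod_{k\in B}d_k$.

Both $Y$ and $Z$ have mean zero. Let $a_k$ be $g(u_k)$ minus its average over $B$. Then $\E Y^2=\sum a_k^2$ and
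\[
\E Y^4\le\sum a_k^4+3\Big(\sum a_k^2\Big)^2\le4(\E Y^2)^2 .
\]
H\"older's inequality gives $\E(Y\vee0)=\frac12\E|Y|\ge\frac14(\E Y^2)^{1/2}$. Hence $\P(Y\ge0)\ge1/16$ by the Cauchy--Schwarz inequality; this is trivial if $Y=0$. Since $\E Z^2=\sigma_B^2$, we also have $\P(Z>6\sigma_B)\le1/36$. The result follows because $1/16-1/36>1/32$.
\end{proof}

\begin{prop}\label{p:lower}
If $\sum_{k=1}^ng(u_k)>t$ and $J:=J_n(u)$, then $L\le J+c(1+\sqrt J)$.
\end{prop}

\begin{proof}
Rearranging the gaps in increasing order preserves $J$ and does not increase any $u_k$. So we may assume that $\ell_1\ge\dots\ge\ell_{n+1}$.

Take a partition of $\{1,\dots,n\}$ into blocks $B$. The sets $A_B$ are disjoint, and there are $n!/\prod|B|!$ ways to assign $|B|$ of the variables $U_i$ to each of them. By Lemma \ref{l:block},
\[
\P(X_n>t)\ge n!\prod_{k=1}^nd_k\prod_B\frac{|B|^{|B|}e^{-6\sigma_B}}{32\,|B|!}.
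\]
Since $h(s)\ge s/2-1$, we have $(n+1)d_{n+1}\le2J+2$. Thus $\prod_{k\le n}d_k\ge e^{-J-1}n^{-n}/(2J+2)$. Using $\sqrt j\,(j/e)^j\le j!\le e\sqrt j\,(j/e)^j$, we obtain
\begin{equation}\label{e:blocks}
L\le J+1+\log(2J+2)-\frac12\log n+\sum_B\Big(5+\frac12\log|B|+6\sigma_B\Big).
\end{equation}

It remains to choose the blocks. Let $K:=\lceil\sqrt J\,\rceil+1$ and $p:=\#\{k\le n:\ell_k>2\}$. Note that
\[
h(e^{-\ell})\ge\ell/2\quad\text{for }\ell\ge2,\qquad h(e^{-\ell})\ge\ell^2/4\quad\text{for }\ell\le2 .
\]
Since $J=\sum h(e^{-\ell_k})$ and the $\ell_k$ are non-increasing, it follows that
\begin{equation}\label{e:ell}
\ell_k\le2K^2/k\quad\text{for }k\le p,\qquad p\le K^2,\qquad\sum_{p<k\le n}\ell_k^2\le4K^2 .
\end{equation}

First, if $p<n$, we take $\{p+1,\dots,n\}$ as one block. It contributes at most $5+\frac12\log n+12K$ to the sum in \eqref{e:blocks}. Secondly, each $k\le K\wedge p$ forms a block by itself. These blocks contribute at most $5K$.

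Thirdly, for each $j\ge0$ with $4^jK<p$, we cut the integers in $(4^jK,\,4^{j+1}K\wedge p]$ into consecutive blocks of length $8^j$, the last one possibly shorter. As $4^j<K$, there are at most $3K2^{-j}+1\le4K2^{-j}$ such blocks. Each satisfies $\sigma_B\le8^{j/2}(\max_B\ell-\min_B\ell)$. By monotonicity and \eqref{e:ell}, these oscillations add up to at most $2K4^{-j}$. Hence all blocks of the third kind contribute at most
\[
\sum_{j\ge0}\Big(4K2^{-j}(5+2j)+12K2^{-j/2}\Big)\le cK .
\]
Inserting the three bounds in \eqref{e:blocks}, we get $L\le J+cK$.
\end{proof}

Theorem \ref{t:rw} follows from Propositions \ref{p:upper} and \ref{p:lower}, by taking the infimum over $u$ in the latter.

\section{Properties of the Rate Functions}

Write $\eta(a):=a\log a-a+1$. For $\gamma\in\sG$, let $f_\gamma:=1/(\gamma_k-\gamma_{k-1})$ on $(\gamma_{k-1},\gamma_k]$. Then
\begin{equation}\label{e:fgamma}
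\int_0^\infty\eta(f_\gamma)\,du=J(\gamma),\qquad\#\{k\ge1:\gamma_k\le u\}=\Big\lfloor\int_0^uf_\gamma\Big\rfloor .
\end{equation}
We will use Young's inequality in the form
\begin{equation}\label{e:young}
y(a-1)\le\eta(a)+e^y-1-y,\qquad a\ge0,\ y\in\R .
\end{equation}

\begin{lemma}\label{l:conv}
Let $g:(0,\infty)\to[0,\infty)$ be non-increasing with $\int_1^\infty g^2<\infty$. Then $\Sigma_g^M(\gamma)$ converges as $M\to\infty$, uniformly on $\{\gamma:J(\gamma)\le a\}$ for every $a<\infty$.
\end{lemma}

\begin{proof}
Let $\theta\ge1$, and let $M<M'$ be so large that $\theta g(M)\le1$. The number of points $\gamma_k$ in an interval differs from the integral of $f_\gamma$ over it by at most $1$. We apply this to the intervals $\{u\in(M,M']:g(u)>s\}$ and integrate in $s$. Using also \eqref{e:young} with $y=\pm\theta g$, we get
\[
|\Sigma_g^{M'}(\gamma)-\Sigma_g^M(\gamma)|\le g(M)+\int_M^\infty g\,|f_\gamma-1|\le g(M)+\frac{J(\gamma)}\theta+\theta\int_M^\infty g^2 .
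\]
Let $M\to\infty$ and then $\theta\to\infty$.
\end{proof}

\begin{lemma}\label{l:equiv}
Formula \eqref{e:gapform} holds, and so does its analogue for $I^-$.
\end{lemma}

\begin{proof}
Since $g_r(u)$ is the length of $\{s>0:rw(s)\ge u\}$, we have
\begin{equation}\label{e:cake}
\sum_{k\ge1}g_r(\gamma_k)=\int_0^\infty\#\{k\ge1:\gamma_k\le rw(s)\}\,ds .
\end{equation}
Given $\gamma\in\sG$, let $\mu$ be the image of $f_\gamma\,du$ under $g_r$, restricted to $(0,\infty)$. Then $\mu(s,\infty)=\int_0^{rw(s)}f_\gamma$. So $m(\mu)=\sum g_r(\gamma_k)$ by \eqref{e:fgamma} and \eqref{e:cake}, and $\Ent(\mu\,|\,r\nu)\le J(\gamma)$ by Jensen's inequality.

Conversely, let $\mu=\varphi\cdot r\nu$ have finite entropy. Put $f:=\varphi\circ g_r$ on $\{g_r>0\}$ and $f:=1$ elsewhere, so that $\int\eta(f)=\Ent(\mu\,|\,r\nu)$. By \eqref{e:young} with $y=\pm1$, the function $F(u):=\int_0^uf$ is finite and tends to infinity. Let $\gamma_k:=\min\{u:F(u)=k\}$. Then $\#\{k\ge1:\gamma_k\le u\}=\lfloor F(u)\rfloor$ and $F(rw(s))=\mu(s,\infty)$. Hence $\sum g_r(\gamma_k)=m(\mu)$. Jensen's inequality on each gap gives $J(\gamma)\le\Ent(\mu\,|\,r\nu)$.
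\end{proof}

\begin{lemma}\label{l:add}
Let $Y_1,\dots,Y_N$ be independent real random variables with $N\le3$. Then
\[
-\log\P\Big(\sum_iY_i>t\Big)\approx M:=\inf_{t_1+\dots+t_N=t}\ \sum_i-\log\P(Y_i>t_i).
\]
\end{lemma}

\begin{proof}
By independence, the probability is at least $e^{-M}$. Let $G_i(y):=\P(Y_i\ge y)$. The variables $\xi_i:=-\log G_i(Y_i)$ are independent, and each is stochastically smaller than a standard exponential variable. If $\sum Y_i>t$, there are $t_i<Y_i$ with sum $t$, and so $\sum\xi_i\ge M$. Thus the probability is at most $(1+M)^2e^{-M}$, and it vanishes if $M=\infty$. We conclude by $\log(1+M)\le\sqrt M$.
\end{proof}

By the triangle inequality in $\R^3$, the relation $\approx$ is preserved by sums of at most three terms. It is also preserved by infima. We use both facts without further comment.

\section{Proof of Main Theorems}

\subsection{L\'evy processes and subordinators}

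Let $\Gamma=(\Gamma_k)$ be the points of a Poisson process of rate one on $(0,\infty)$. For $g$ as in Lemma \ref{l:conv}, the variables $\Sigma^M_g(\Gamma)$ have centered increments of variance $\int_M^{M'}g^2$ once $g(M)\le1$. So they converge in probability to a limit $Y_g$. This is the series representation of Ferguson and Klass \cite{FK}.

\begin{prop}\label{p:poisson}
For either choice of sign and every $t\in\R$,
\[
-\log\P(\pm Y_g>t)\approx\inf\{J(\gamma):\gamma\in\sG,\ \pm\Sigma_g(\gamma)>t\}.
\]
\end{prop}

\begin{proof}
Denote the two sides by $L(t)$ and $I(t)$. Define $L^M(t)$ and $I^M(t)$ in the same way from $\Sigma^M_g$.

Fix $M$ and take $n>M$. We apply Theorem \ref{t:rw} to the monotone function
\[
u\mapsto\pm\Big(g\big((n+1)u\big)\1_{\{(n+1)u\le M\}}-\frac1n\int_0^M(g\wedge1)\Big).
\]
The number of points $(n+1)U_i$ in $(0,M]$ converges in total variation to a Poisson variable with mean $M$. Given their number, these points are independent and uniform. Hence $-\log\P(X_n>t)\to L^M(t)$.

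We claim that $I_n(t)\to I^M(t)$. If $u$ is admissible for $I_n(t)$, let $\gamma_k:=(n+1)u_k$ for $k\le n$ and $\gamma_k:=k$ for $k>n$. Then $\gamma$ is admissible for $I^M(t)$, and $J(\gamma)=J_n(u)$. Conversely, let $\gamma$ be admissible for $I^M(t)$, and fix $j$ with $\gamma_j>M$. For large $n$, put $u_k:=\gamma_k/(n+1)$ for $k\le j$, and divide $(u_j,1)$ into $n+1-j$ equal gaps. This $u$ is admissible, and
\[
J_n(u)\le J(\gamma)+(n+1-j)\,h\Big(\frac{n+1-\gamma_j}{n+1-j}\Big)=J(\gamma)+o(1).
\]
The claim follows. Thus $L^M\approx I^M$, with the constant $C$ of Theorem \ref{t:rw}.

Now let $M\to\infty$, and fix $\varepsilon>0$. Convergence in probability and Lemma \ref{l:conv} give, respectively,
\begin{align*}
L(t)&\le\liminf L^M(t+\varepsilon)\le\limsup L^M(t+\varepsilon)\le L(t+\varepsilon),\\
I(t)&\le\liminf I^M(t+\varepsilon)\le\limsup I^M(t+\varepsilon)\le I(t+\varepsilon).
\end{align*}
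Hence $\sqrt{L(t)}\le\sqrt{I(t+\varepsilon)}+C$ and $\sqrt{I(t)}\le\sqrt{L(t+\varepsilon)}+C$. Both $L$ and $I$ are right-continuous, since they are defined by strict inequalities. We finish by letting $\varepsilon\to0$.
\end{proof}

\begin{proof}[\bf Proof of Theorems \ref{t:sub} and \ref{t:levy}]
For a subordinator, $a:=\int_0^\infty(g_r\wedge1)$ is finite. The variable $S_r$ has the law of $\sum g_r(\Gamma_k)=Y_{g_r}+a$, and $\sum g_r(\gamma_k)=\Sigma_{g_r}(\gamma)+a$ for $\gamma\in\sG$. So Theorem \ref{t:sub} follows from Proposition \ref{p:poisson} and Lemma \ref{l:equiv}.

In general, comparing characteristic functions shows that $X_r$ has the law of the sum of three independent variables distributed as $rb+\sigma\sqrt rZ$, $Y_{g_r^+}$ and $-Y_{g_r^-}$, with $Z$ standard normal. The usual Gaussian tail bounds give
\[
-\log\P(rb+\sigma\sqrt rZ>t)\approx\inf\{z^2/2:rb+\sigma\sqrt rz>t\},
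\]
and the two sides are equal if $\sigma=0$. A sum of three numbers exceeds $t$ exactly when they exceed, respectively, some $t_1,t_2,t_3$ with sum $t$. Hence Theorem \ref{t:levy} follows from Proposition \ref{p:poisson} and Lemma \ref{l:add}.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{c:two}]
Write $g=g_r$ and $R=R(r,t)$. Split $\sum g(\Gamma_k)=S'+S''$ according to whether $\Gamma_k\le1$ or $\Gamma_k>1$. Chernoff's bound gives $\P(S''>y)\le e^{-\Lambda_r^*(y)}$. If $(0,1]$ contains $k$ points, they are independent uniform variables $U_j$, and $S'>x$ implies $\sum\log(k/U_j)\ge\rho_r(x)$. By Markov's inequality,
\[
\P(S'>x)\le e^{-(1-\delta)\rho_r(x)}\sum_{k\ge0}\frac{k^{(1-\delta)k}\delta^{-k}}{k!},
\]
and the series converges. After adjusting $\delta$, Lemma \ref{l:add} gives the first inequality.

For the second, choose $y$ and $u_1\le\dots\le u_k\le1$ with
\[
\sum_jg(u_j)\ge t-y,\qquad\Lambda^*_r(y)+\sum_j\log(k/u_j)\le R+1 .
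\]
By {\bf (Ker.)}, we have $g>0$. So the supremum defining $\Lambda_r^*(y)$ is attained at some $\theta\ge0$, and
\[
\int_1^\infty ge^{\theta g}\ge y,\qquad\int_1^\infty\eta(e^{\theta g})=\Lambda_r^*(y).
\]
Set $\gamma_j:=(u_1+\dots+u_j)/(k+1)\le u_j$ for $j\le k$, and $\gamma_{k+1}:=1$. Choose the later points so that $e^{\theta g}$ has integral $1$ over each gap. Then $\sum_{j>k}g(\gamma_j)\ge\int_1^\infty ge^{\theta g}$. This inequality is strict, since equality would force the left-continuous function $g$ to be constant on $[1,\infty)$. Therefore $\sum g(\gamma_j)>t$.

The first $k+1$ gaps are at most $1$, and the last of them is at least $1/(k+1)$. We use $h\le-\log$ on these gaps and Jensen's inequality on the others, to get
\[
J(\gamma)\le\sum_{j=1}^k\log\frac{k+1}{u_j}+\log(k+1)+\Lambda_r^*(y)\le R+2+\log(R+3).
\]
In the last step we used $k-1\le k\log k\le R+1$. Theorem \ref{t:sub} and \eqref{e:gapform} complete the proof.
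\end{proof}

\subsection{Fundamental solutions and heat kernels}

\begin{proof}[\bf Proof of Theorem \ref{t:tf}]
Let $F(t):=\E e^{-f(E_t)}$, so that $p(t,x,y)\le AF(t)$. Define $E'_t$ from the subordinator $S_{1+\cdot}-S_1$, which is independent of $S_1$. On $\{S_1\le t\}$, we have $1\le E_t\le1+E'_t$. Hence
\[
p(t,x,y)\ge A^{-1}\,\P(S_1\le t)\,\E e^{-f(1+E_t')}\ge(2A)^{-1}e^{-A}F(t).
\]
Let $\zeta$ be independent of $S$, with $\P(\zeta>r)=e^{-f(r)}$ for $r\ge0$. Then $F(t)=\P(\zeta-E_t>0)$. By Lemma \ref{l:add}, \eqref{e:p} and Theorem \ref{t:sub},
\[
-\log F(t)\approx\inf_{r>0}\{f(r)-\log\P(S_r>t)\}\approx\mathcal R(t).\qedhere
\]
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t:sbm}]
In this proof, constants depend only on $d$. Put $T:=|x|^2$ and $k(s):=(T/s)^{d/2}e^{-T/(4s)}$, so that $|x|^dp_r^S(x)\asymp\E k(S_r)$. The function $k$ increases up to $s_0:=T/(2d)$. So $k_0(s):=k(s\wedge s_0)/k(s_0)$ is a continuous distribution function, and
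\begin{equation}\label{e:k0}
k(s)\asymp k_0(s)\big(1\wedge(T/s)\big)^{d/2},\qquad-\log k_0(s)\approx T/(4s).
\end{equation}
Write $S_r=Y+Z$, where $Y$ collects the jumps of size at most $T$. From $r\phi(1/T)\le1$, we get $\E Y\le2T$ and $rw(T)\le2$. Let $\widetilde S$ have L\'evy measure $\widetilde\nu$, and set $a:=r\widetilde\nu(T,\infty)\le2$. We claim that
\begin{equation}\label{e:thin}
\E k(S_r)\asymp\E k_0(Y)+a\asymp\E k_0(\widetilde S_r).
\end{equation}

The second comparison follows from the identity $\E k_0(\widetilde S_r)=e^{-a}\E k_0(Y)+1-e^{-a}$. For the first, note that on $\{Z>0\}$, $k(S_r)$ is at most the sum of $(T/s)^{d/2}$ over the jumps $s>T$. This sum has mean $a$. The event that there is exactly one such jump and $Y\le4T$ gives the matching lower bound. Hence $\E[k(S_r);Z>0]\asymp a$.

Next, $\P(Z=0)\ge e^{-2}$. Apply the strong Markov property when the sum of the small jumps first exceeds $T$. This gives
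\[
\P(Y>6T)\le\P(Y>T)\,\P(Y>4T)\le\tfrac12\E k_0(Y).
\]
So $\E k(Y)\asymp\E k_0(Y)$ by \eqref{e:k0}, and \eqref{e:thin} follows.

Finally, $\E k_0(\widetilde S_r)=\P(\widetilde S_r-\zeta>0)$ for an independent variable $\zeta$ with distribution function $k_0$. By Lemma \ref{l:add}, \eqref{e:k0} and Theorem \ref{t:sub}, we obtain $-\log\E k_0(\widetilde S_r)\approx\mathcal V$.
\end{proof}

\subsection{The law of the iterated logarithm}

In this subsection, $X$ is a L\'evy process or a random walk. In the second case, all times are integers. Let $y(s)$ be a median of $X_s$. The next lemma allows us to run the classical blocking argument with no information on the distribution.

\begin{lemma}\label{l:short}
Let $a>0$ and $0\le s\le r/(8a+1)$. If $\P(X_r\ge t)\ge e^{-a}$, then
\[
\P\big(X_{r-s}\ge t-y(s)\big)\ge e^{-a}/4 .
\]
\end{lemma}

\begin{proof}
We may assume that $s>0$. Apply Lemma \ref{l:ent} to $A:=\{X_r\ge t\}$ and to the increments over $\lfloor r/s\rfloor\ge8a$ consecutive intervals of length $s$. The conditional law of $X_s$ then has relative entropy at most $1/8$. By Pinsker's inequality, $\P(X_s\le y(s)\,|\,A)\ge1/2-1/4$. On $A\cap\{X_s\le y(s)\}$, we have $X_r-X_s\ge t-y(s)$.
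\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t:lil}]
By Theorems \ref{t:rw} and \ref{t:levy}, we may replace the rate function by $L(r,t):=-\log\P(X_r>t)$. Fix $\beta>0$. Let $r_j:=\lfloor\exp(j^\beta)\rfloor$ and $r_j':=r_{j-1}$ for large times, and let $r_j:=\exp(-j^\beta)$ and $r_j':=r_{j+1}$ for small times. Only large $j$ will matter. Define
\[
a_j:=\beta^{-1}\log j,\qquad t_j:=\min\{t:L(r_j,t)\ge a_j\}.
\]
Then $a_j/\log|\log r|\to\beta^{-2}$, uniformly for $r\in[r_j',r_j]$.

For large times, the atoms of $X_{r_j}$ have mass $O(r_j^{-1/2})$ by the Kolmogorov--Rogozin inequality \cite[Chapter 2]{Pe}. For small times, $X_{r_j}$ has no atoms \cite[Theorem 27.4]{Sa}. In both cases,
\begin{equation}\label{e:quant}
e^{-a_j}\le\P(X_{r_j}\ge t_j)\le2e^{-a_j}.
\end{equation}

(Upper bound) Let $\beta<1$. Since $1-r_j'/r_j=O(j^{\beta-1})$, Lemma \ref{l:short} gives $\P(X_r\ge t_j-y(r_j-r))\ge e^{-a_j}/4$ for all $r\in[r_j',r_j]$. Therefore, for such $r$,
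\begin{equation}\label{e:imp}
L(r,X_r)>a_j+\log4\qquad\text{implies}\qquad X_r\ge t_j-y(r_j-r).
\end{equation}
By \eqref{e:quant}, there is a continuous $\varphi$ with $\1_{[t_j,\infty)}\le\varphi\le1$ and $\E\varphi(X_{r_j})\le3e^{-a_j}$. The process $M_r:=\E[\varphi(x+X_{r_j-r})]\big|_{x=X_r}$ is a right-continuous martingale. It is at least $1/2$ when $X_r\ge t_j-y(r_j-r)$. By Doob's inequality, the first event in \eqref{e:imp} occurs for some $r\in[r_j',r_j]$ with probability at most $6j^{-1/\beta}$. By the Borel--Cantelli lemma, the upper limit in the theorem is at most $\beta^{-2}$. Now let $\beta\uparrow1$.

(Lower bound) Let $\beta>1$, so that $r_j/r_j'\ge8a_j+1$. Define
\[
B_j:=\{X_{r_j}-X_{r_j'}\ge t_j-y(r_j')\},\qquad C_j:=\{X_{r_j'}\ge y(r_j')\}.
\]
The events $B_j$ are independent, and $\P(B_j)\ge j^{-1/\beta}/4$ by Lemma \ref{l:short}. So infinitely many of them occur almost surely.

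For a finite set of indices, split $\bigcup B_j$ according to the latest time $r_j$ for which $B_j$ occurs. The piece with index $j$ is independent of $C_j$. Hence $\P(\bigcup(B_j\cap C_j))\ge\frac12\P(\bigcup B_j)$. It follows that $X_{r_j}\ge t_j$ infinitely often, with probability at least $1/2$. This probability is $1$, by the zero-one law of Hewitt and Savage for large times and by that of Blumenthal for small times. Since $X_{r_j}\ge t_j$ implies $L(r_j,X_{r_j})\ge a_j$, the upper limit is at least $\beta^{-2}$. Now let $\beta\downarrow1$.
\end{proof}

\section{Examples}

\begin{example}\label{x:opt}
The order of the error in Theorem \ref{t:sub} cannot be improved. Let $w(s)=e^{-s}$ and $r=1/e$, so that $g_r(u)=(-1-\log u)\vee0$. Then $h(\gamma_k-\gamma_{k-1})\ge g_r(\gamma_k)$ for every $k$. Hence $I^+(r,t)\ge t$ by \eqref{e:gapform}. Taking $\gamma_1$ slightly below $e^{-t-1}$ and all other gaps equal to $1$, we also get $I^+(r,t)\le t+1$. On the other hand, the event that there are exactly $k+1$ jumps gives
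\[
\P(S_r>t)\ge e^{-r}\frac{r^{k+1}}{(k+1)!}\,e^{-t}\frac{t^k}{k!}.
\]
With $k=\lfloor\sqrt{rt}\rfloor$, we obtain $\log\P(S_r>t)+I^+(r,t)\ge2\sqrt{t/e}-O(\log t)$ as $t\to\infty$.
\end{example}

\begin{example}
The integer part matters even for bounded jumps. Let $w$ satisfy the condition {\bf (Trunc.)($t_f$)} of \cite{CK}, so that the support of $\nu$ ends at $t_f$. Fix $t>t_f$ that is not a multiple of $t_f$, and let $r\to0$. Cram\'er's rate is asymptotic to $(t/t_f)\log(1/r)$. By Theorem \ref{t:sub} and the tail estimate in \cite[Section 2.3]{CK},
\[
I^+(r,t)\sim\big(\lfloor t/t_f\rfloor+1\big)\log(1/r).
\]
The ratio of the two coefficients tends to $2$ as $t\downarrow t_f$.
\end{example}

\begin{example}
Consider the L\'evy measure
\[
\nu(ds)=s^{-3/2}\1_{(0,1)}(s)\,ds+\sum_{j\ge1}\exp(-2^{j/2})\,\delta_{2^j}(ds).
\]
Then $w(s)\le ce^{-\sqrt s}$ for $s\ge1$, so the condition {\bf (Sub.)} of \cite{CK} holds with $\beta=1/2$. Fix $r$, and let $t=2^n+2^{n-3}$ with $n\to\infty$. We claim that
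\[
-\log\P(S_r>t)\sim\big(1+8^{-1/2}\big)2^{n/2}.
\]
This is smaller than the single jump exponent $-\log w(t)\sim\sqrt2\cdot2^{n/2}$, while Cram\'er's rate is zero.

We use Corollary \ref{c:two}. Two jumps of sizes $2^n$ and $2^{n-3}$ give the upper bound for $R(r,t)$. Consequently, an almost optimal choice has $k=o(2^{n/2})$ and $y\le c2^{n/2}$. Since $\log(1/u)\ge g_r(u)^{1/2}-c$ for $u\le1$, it remains to bound $\sum_jg_r(u_j)^{1/2}$ from below. If the largest $g_r(u_j)$ is at least $2^{n+1}$ or at most $2^{n-1}$, this sum is at least $\sqrt2\cdot2^{n/2}$ for large $n$. Otherwise the largest value is $2^n$, and the sum is at least $2^{n/2}+(2^{n-3}-y)^{1/2}$. This proves the claim.
\end{example}

\begin{thebibliography}{99}

\bibitem{BBY} Q. Berger, M. Birkner and L. Yuan, Collective vs.\ individual behaviour for sums of i.i.d.\ random variables: appearance of the one-big-jump phenomenon, arXiv:2303.12505.

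\bibitem{BKLP} F. Brosset, T. Klein, A. Lagnoux and P. Petit, Probabilistic proofs of large deviation results for sums of semiexponential random variables and explicit rate function at the transition, arXiv:2007.08164.

\bibitem{Ch} Z.-Q. Chen, Time fractional equations and probabilistic representation, {\it Chaos Solitons Fractals} {\bf 102} (2017), 168--174.

\bibitem{CKKW} Z.-Q. Chen, P. Kim, T. Kumagai and J. Wang, Heat kernel estimates for time fractional equations, {\it Forum Math.} {\bf 30} (2018), 1163--1192.

\bibitem{CA} R. C. H. Cheng and N. A. K. Amin, Estimating parameters in continuous univariate distributions with a shifted origin, {\it J. Roy. Statist. Soc. Ser. B} {\bf 45} (1983), 394--403.

\bibitem{CK} S. Cho and P. Kim, Estimates on the tail probabilities of subordinators and applications to general time fractional equations, arXiv:1905.00341.

\bibitem{Co} J. Chover, A law of the iterated logarithm for stable summands, {\it Proc. Amer. Math. Soc.} {\bf 17} (1966), 441--443.

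\bibitem{Cs} I. Csisz\'ar, Sanov property, generalized $I$-projection and a conditional limit theorem, {\it Ann. Probab.} {\bf 12} (1984), 768--793.

\bibitem{DDS} D. Denisov, A. B. Dieker and V. Shneer, Large deviations for random walks under subexponentiality: the big-jump domain, {\it Ann. Probab.} {\bf 36} (2008), 1946--1991.

\bibitem{FK} T. S. Ferguson and M. J. Klass, A representation of independent increment processes without Gaussian components, {\it Ann. Math. Statist.} {\bf 43} (1972), 1634--1643.

\bibitem{FP} B. E. Fristedt and W. E. Pruitt, Lower functions for increasing random walks and subordinators, {\it Z. Wahrsch. Verw. Gebiete} {\bf 18} (1971), 167--182.

\bibitem{HK1} M. G. Hahn and M. J. Klass, Approximation of partial sums of arbitrary i.i.d.\ random variables and the precision of the usual exponential upper bound, {\it Ann. Probab.} {\bf 25} (1997), 1451--1470.

\bibitem{HK2} M. G. Hahn and M. J. Klass, Optimal upper and lower bounds for the upper tails of compound Poisson processes, {\it J. Theoret. Probab.} {\bf 11} (1998), 535--559.

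\bibitem{HM} P. Hitczenko and S. Montgomery-Smith, Measuring the magnitude of sums of independent random variables, {\it Ann. Probab.} {\bf 29} (2001), 447--466.

\bibitem{JP} N. C. Jain and W. E. Pruitt, Lower tail probability estimates for subordinators and nondecreasing random walks, {\it Ann. Probab.} {\bf 15} (1987), 75--101.

\bibitem{Kl} M. J. Klass, Toward a universal law of the iterated logarithm, Part I, {\it Z. Wahrsch. Verw. Gebiete} {\bf 36} (1976), 165--178.

\bibitem{KN} M. J. Klass and K. Nowicki, Uniformly accurate quantile bounds for sums of arbitrary independent random variables, {\it J. Theoret. Probab.} {\bf 23} (2010), 1068--1091.

\bibitem{Mi} A. Mimica, Heat kernel estimates for subordinate Brownian motions, {\it Proc. Lond. Math. Soc.} {\bf 113} (2016), 627--648.

\bibitem{Na} A. V. Nagaev, Integral limit theorems taking large deviations into account when Cram\'er's condition does not hold, I, {\it Theory Probab. Appl.} {\bf 14} (1969), 51--64.

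\bibitem{Pe} V. V. Petrov, {\it Limit Theorems of Probability Theory}, Oxford University Press, 1995.

\bibitem{Pr} W. E. Pruitt, General one-sided laws of the iterated logarithm, {\it Ann. Probab.} {\bf 9} (1981), 1--48.

\bibitem{Ra} B. Ranneby, The maximum spacing method. An estimation method related to the maximum likelihood method, {\it Scand. J. Statist.} {\bf 11} (1984), 93--112.

\bibitem{Sa} K. Sato, {\it L\'evy Processes and Infinitely Divisible Distributions}, Cambridge University Press, 1999.

\end{thebibliography}

\end{document}
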